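\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Phase transitions in odd Peierls chains]{Phase transitions in the Peierls model\\ for odd polyacetylene chains}
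\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Peierls model with temperature for closed chains with an odd number $L$ of atoms, a case left open by Gontier, Kouande and S\'er\'e. We prove that every minimizer is either $1$-periodic or a single monotone kink. If $L\ge C_0\re^{\pi\mu/4}$, where $\mu$ is the rigidity and $C_0$ is universal, exactly one critical temperature separates these two phases. We characterize it, compute its thermodynamic limit with the first correction, and describe the bifurcation. The condition on $L$ is sharp up to the constant. Moreover, for every odd $L\ge5$ there is a range of rigidities with a re-entrant transition: the chain is $1$-periodic at low and at high temperature, but distorted at some temperatures in between.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A long polyacetylene ring with an even number of carbon atoms lowers its energy by letting strong and weak bonds alternate. This is the \textbf{Peierls instability}~\cite{Peierls,SSH}, which was proved at null temperature in~\cite{KL,LN}. Gontier, Kouande and S\'er\'e~\cite{GKS} showed that the alternation disappears at a critical temperature. In an odd ring the alternating pattern cannot close up, and their argument only shows that the ring is $1$-periodic at high temperature. They expected long odd rings to behave like even ones, and left open the behaviour of odd rings at small positive temperature.

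In this paper, we settle both questions. Long odd chains have a single critical temperature, below which they carry exactly one kink. Shorter ones can have at least two transitions. We begin with the model and with the known results.

\subsection{The Peierls model for even chains}

A closed chain of $L\ge3$ atoms is described by hopping amplitudes $\bt=(t_1,\dots,t_L)\in\R_+^L$, with indices modulo $L$. The Hamiltonian $T=T(\bt)$ is the $L\times L$ matrix with $T_{i,i+1}=T_{i+1,i}=t_i$ and all other entries zero. Let $\mu>0$ be the rigidity and $\theta\ge0$ the temperature. After minimizing over the electronic states, with no constraint on the number of electrons, the free energy is
\begin{equation}\label{eq:F}
\boxed{\cF_\theta^{(L)}(\bt):=\frac\mu2\sum_{i=1}^L(t_i-1)^2-\Psi_\theta(\bt),\qquad \Psi_\theta(\bt):=\Tr h_\theta(T^2),}
\end{equation}
where $h_\theta(x):=2\theta\ln\big(2\cosh(\sqrt x/2\theta)\big)$ and $h_0(x):=\sqrt x$. This is~\cite[Lemma 1.1]{GKS}, whose proof only needs $\Tr T=0$. We write $F_\theta^{(L)}$ for the minimum of $\cF_\theta^{(L)}$ over $\R_+^L$.

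For \emph{even} $L$, the main theorem of~\cite{GKS} provides a temperature $\theta_c^{(L)}\ge0$ such that the minimizer is unique and $1$-periodic for $\theta\ge\theta_c^{(L)}$, while for $0<\theta<\theta_c^{(L)}$ the minimizers are two dimerized states $t_i=W\pm(-1)^i\delta$. The energy per atom of such a state is obtained from
\[
g_\theta(W,\delta):=\frac\mu2\left[(W-1)^2+\delta^2\right]-\frac1{2\pi}\int_0^{2\pi}h_\theta\left(4W^2\cos^2s+4\delta^2\sin^2s\right)\rd s
\]
by replacing the integral with its Riemann sum of step $2\pi/L$. Along even $L$, the ratio $F_\theta^{(L)}/L$ tends to $f_\theta:=\min_{W,\delta\ge0}g_\theta$. By~\cite[Theorem 1.4 and Section 3.2]{GKS}, the minimizer $(W_*,\delta_*)$ of $g_\theta$ has $\delta_*>0$ exactly when $\theta<\theta_c:=\tau_c(1+\lambda_\infty(\tau_c)/\mu)$. Here $\tau_c>0$ is the unique solution of $\cJ_\infty(\tau_c)=\mu$, and
\[
\lambda_\infty(\tau):=\frac4\pi\int_0^{\pi/2}\tanh\Big(\frac{\cos s}\tau\Big)\cos s\,\rd s,\qquad
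\cJ_\infty(\tau):=-\frac4\pi\int_0^{\pi/2}\tanh\Big(\frac{\cos s}\tau\Big)\frac{\cos 2s}{\cos s}\,\rd s.
\]

Much less is known for \emph{odd} $L$. Apart from the high temperature statement in~\cite{GKS}, the rigorous results we know concern $\theta=0$. Garcia Arroyo and S\'er\'e~\cite{GS} proved that, as $L\to\infty$, minimizers converge up to translations and subsequences to a connection between the two dimerized states. The exponential decay of such connections is studied in~\cite{GKS2}. Parity effects in small Peierls rings are also discussed in the physics literature, see for instance~\cite{Mont}.

\subsection{The Peierls model for odd chains, main results}

From now on $L=2n+1$ is odd, unless stated otherwise. We call $\bt$ a \textbf{kink} if, after a rotation and possibly a reflection of the indices,
\begin{equation}\label{eq:kink}
\boxed{t_0\ge t_2\ge t_{-2}\ge t_4\ge t_{-4}\ge\dots\ge t_{L-1}\ge t_{-(L-1)},}
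\end{equation}
and no two consecutive inequalities are equalities. In particular $t_2>t_4>\dots>t_{L-1}$ and $t_1<t_3<\dots<t_L$, and these two sequences cross once, at $i\approx L/2$. A kink takes each value at most twice, so its $L$ rotations are distinct. Our first result is proved in Section~\ref{ssec:shape}.

\begin{theorem}\label{th:shape}
For all odd $L\ge3$, all $\mu>0$ and all $\theta\ge0$, every minimizer of $\cF_\theta^{(L)}$ is either $1$-periodic or a kink. For $L=3$, it is always $1$-periodic.
\end{theorem}

To decide between the two cases, we set $\Lambda:=(\frac{2\pi}L\Z)/(2\pi\Z)$, we write $\langle\cdot\rangle$ for the average over $k\in\Lambda$, and we define
\[
e_k:=2\cos k,\qquad \eps:=\min_{k\in\Lambda}|e_k|=2\sin\frac\pi{2L},\qquad \Phi_\tau(x):=x\tanh\frac x{2\tau},\qquad\Phi_0(x):=|x|.
\]
The counterparts of $\lambda_\infty$ and $\cJ_\infty$ are
\begin{equation}\label{eq:J}
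\boxed{\lambda_L(\tau):=\langle\Phi_\tau(e_k)\rangle,\qquad
\cJ_L(\tau):=4\left\langle\frac{\Phi_\tau(e_k)-\Phi_\tau(\eps)}{e_k^2-\eps^2}\right\rangle-2\lambda_L(\tau),}
\end{equation}
where the quotient means $\Phi_\tau'(\eps)/2\eps$ for the two values of $k$ with $|e_k|=\eps$. Our main theorem is the following.

\begin{theorem}\label{th:main}
There is a universal constant $C_0$ such that, for all $\mu>0$ and all odd $L\ge C_0\re^{\pi\mu/4}$, the equation $\cJ_L(\tau)=\mu$ has a unique solution $\tau_L>0$. With $\theta_c^{(L)}:=\tau_L\left(1+\lambda_L(\tau_L)/\mu\right)$,
\begin{itemize}
\item if $\theta\ge\theta_c^{(L)}$, then $\cF_\theta^{(L)}$ has a single minimizer, and it is $1$-periodic;
\item if $0\le\theta<\theta_c^{(L)}$, then $\cF_\theta^{(L)}$ has at least $L$ minimizers, and all of them are kinks.
\end{itemize}
\end{theorem}

The proof occupies Sections~\ref{ssec:expansion} to~\ref{ssec:main}. The concavity bound of Kennedy and Lieb~\cite{KL}, on which~\cite{GKS} relies, is not attained by any distorted odd chain. We keep the remainder in this bound and estimate it from below with the optimal constant (Proposition~\ref{prop:key}).

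The next theorem covers all odd lengths. It determines the phase at small positive temperature, and shows that the condition $L\ge C_0\re^{\pi\mu/4}$ is sharp up to the value of $C_0$.

\begin{theorem}\label{th:reentrant}
For every odd $L\ge5$, there are $0\le\mu_c(L)<\mu_*(L)<\infty$ such that:
\begin{enumerate}[i)]
\item If $0<\mu\le\mu_c(L)$, all minimizers are kinks for all small enough $\theta>0$.
\item If $\mu_c(L)<\mu<\mu_*(L)$, the minimizer is unique and $1$-periodic both for small $\theta\ge0$ and for large $\theta$, but all minimizers are kinks for $\theta$ in a non-empty open interval.
\item If $\mu>\mu_*(L)$, the minimizer is unique and $1$-periodic for all $\theta\ge0$.
\end{enumerate}
Both $\mu_c(L)$ and $\mu_*(L)$ equal $\frac4\pi\ln L+O(1)$, and $\mu_*(L)-\mu_c(L)>\frac1{20}$ for $L$ large enough.\footnote{For $L\equiv2 \bmod 4$, the threshold is given in~\cite{GKS} as $\frac2\pi\ln L$. A factor $2$ is dropped there in the definition of $\cJ_{2n+1}$, and restoring it gives $\frac4\pi\ln L$ as well.}
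\end{theorem}

In case ii), heating the chain \emph{creates} the distortion. According to~\cite{GKS}, such a \textbf{re-entrant transition} never occurs for even chains. The proof is in Section~\ref{ssec:reentrant}, except for the bound $\frac1{20}$, which is in Appendix~\ref{app}.

We then let $L\to\infty$ at fixed rigidity (see Section~\ref{ssec:thermo} for the proof).

\begin{theorem}\label{th:thermo}
Fix $\mu>0$. There is an explicit $\kappa>0$ such that, as $L\to\infty$ along odd integers,
\[
\theta_c^{(L)}=\theta_c-\kappa L^{-2}+O(L^{-4}).
\]
For each $\theta>0$ we have $F_\theta^{(L)}=Lf_\theta+O(1)$. If $0<\theta<\theta_c$, every minimizer, labelled as in~\eqref{eq:kink}, satisfies
\[
\sum_{i=1}^L\left|t_i-W_*-(-1)^i\sgn\left(\tfrac L2-i\right)\delta_*\right|^2\le C(\mu,\theta).
\]
\end{theorem}

The width of the kink therefore stays bounded as $L\to\infty$. Our last result, proved in Section~\ref{ssec:bifurcation}, describes how the kink appears.

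\begin{theorem}\label{th:bifurcation}
Let $\mu$ and $L$ be as in Theorem~\ref{th:main}. There is $B>0$ such that, as $\theta\uparrow\theta_c^{(L)}$, every minimizer satisfies, for some phase $\varphi$ and all $1\le i\le L$,
\[
t_i=\frac{\theta_c^{(L)}}{\tau_L}+B\sqrt{\theta_c^{(L)}-\theta}\;(-1)^i\cos\left(\frac{\pi i}L+\varphi\right)+O\big(\theta_c^{(L)}-\theta\big).
\]
\end{theorem}

We do not compute $C_0$, and we do not determine the exact number of kink minimizers. We also do not count the transitions in the window $\frac4\pi\ln(L/C_0)<\mu\le\mu_*(L)$, whose length is bounded uniformly in $L$.

\section{Proofs in the finite odd chain model}

For $\theta>0$ we set $\Omega_\theta:=\{\pi\theta,3\pi\theta,5\pi\theta,\dots\}$. The product formula for $\cosh$ gives
\begin{equation}\label{eq:matsubara}
\Psi_\theta(\bt)=2\theta L\ln2+2\theta\sum_{\omega\in\Omega_\theta}\ln\det\left(1+\frac{T^2}{\omega^2}\right),\qquad
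\Phi_\theta(x)=4\theta\sum_{\omega\in\Omega_\theta}\frac{x^2}{\omega^2+x^2}.
\end{equation}
At $\theta=0$ we read $\theta\sum_{\omega\in\Omega_\theta}$ as $\frac1{2\pi}\int_0^\infty\rd\omega$. Then~\eqref{eq:matsubara} remains true, and is Coulson's formula~\cite{Coulson}.

\subsection{Proof of Theorem~\ref{th:shape}: Shape of the minimizers}\label{ssec:shape}

A \emph{matching} is a set $I\subset\Z/L\Z$ without two consecutive elements. Let $P:=\prod_it_i$. Expanding the determinant over permutations gives
\begin{equation}\label{eq:charpoly}
\det(x-T)=\sum_{I\text{ matching}}(-1)^{|I|}x^{L-2|I|}\prod_{i\in I}t_i^2-2P.
\end{equation}
Since $L$ is odd, the sum is purely imaginary at $x=\ri\omega$. Hence
\begin{equation}\label{eq:Z}
\det(\omega^2+T^2)=Z_\omega^2+4P^2,\qquad Z_\omega:=\sum_{I\text{ matching}}\omega^{L-2|I|}\prod_{i\in I}t_i^2.
\end{equation}
So $\Psi_\theta$ is nondecreasing in each $t_i$. It is also $1$-Lipschitz in $T$ for the trace norm, hence $2$-Lipschitz in each $t_i$. Therefore minimizers exist, and satisfy
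\begin{equation}\label{eq:apriori}
1\le t_i\le1+2/\mu.
\end{equation}
On $(0,\infty)^L$ we have $\det T=2P\ne0$, so the free energy is smooth there, even for $\theta=0$.

We use two-point rearrangements, in the spirit of~\cite{BT}. Related arrangement problems for continuants are studied in~\cite{MS,DZ}.

\begin{lemma}\label{lem:reflection}
Let $\bt$ be a minimizer and $p\in\Z/L\Z$. The numbers $t_{p+2j}-t_{p-2j}$, $1\le j\le n$, are all positive, all negative, or all zero.
\end{lemma}

\begin{proof}
We may take $p=0$. For $1\le i\le n$, set $x_i:=t_{(-1)^ii}^2$ and $y_i:=t_{-(-1)^ii}^2$. Since $\{(-1)^ii\}_{1\le i\le n}=\{2,4,\dots,2n\}$ modulo $L$, it is enough to prove the claim for the numbers $x_i-y_i$.

Call two matchings equivalent if they have the same number of elements in $\{i,-i\}$ for each $0\le i\le n$. Given a class, consider the indices $i\ge1$ for which this number is one, and split them into maximal intervals $J$. Along each $J$ the signs of the chosen elements must alternate, which leaves two choices. These choices are free and independent, because an index in $\{0,\dots,n\}$ adjacent to $J$ carries no element of the matching. Thus
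\begin{equation}\label{eq:classes}
Z_\omega=\sum_{\text{classes}}m\prod_J\Big(\prod_{i\in J}x_i+\prod_{i\in J}y_i\Big),
\end{equation}
where each $m>0$ is a monomial in $\omega$, $t_0^2$ and the products $x_iy_i$. One of the classes has $J=\{1,\dots,n\}$.

Exchange $x_i$ and $y_i$ whenever $x_i<y_i$. This preserves $P$, the distortion energy and every $m$. With $J_-:=\{i\in J: x_i<y_i\}$ and $J_+:=J\setminus J_-$, the factor of $J$ in~\eqref{eq:classes} increases by
\[
\Big(\prod_{J_+}x_i-\prod_{J_+}y_i\Big)\Big(\prod_{J_-}y_i-\prod_{J_-}x_i\Big)\ge0.
\]
If $x_i-y_i$ took both signs, this would be positive for $J=\{1,\dots,n\}$. Then every $Z_\omega$ would increase strictly, which contradicts minimality by~\eqref{eq:matsubara} and~\eqref{eq:Z}. So, up to a reflection, $x_i\ge y_i$ for all $i$.

Suppose now that $x_j=y_j$ for some $j$, but not for all. At the point $\bt$, the derivation $\partial_{x_j}-\partial_{y_j}$ vanishes on $P$, on the distortion energy and on every $m$. It is nonnegative on each factor in~\eqref{eq:classes}, and positive on the factor of $J=\{1,\dots,n\}$. Hence it is negative on $\cF_\theta^{(L)}$, which is impossible at an interior minimum.
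\end{proof}

Label a minimizer so that $t_0=\max_it_i$ and $t_2\ge t_{-2}$. Lemma~\ref{lem:reflection} with $p=0$ gives $t_{2j}\ge t_{-2j}$ for $1\le j\le n$. With $p=1$ and $j$ replaced by $n+1-j$, it gives $t_{2-2j}\ge t_{2j}$ for $1\le j\le n$. These two families of inequalities alternate in~\eqref{eq:kink}, and each consists only of equalities or only of strict inequalities. So $\bt$ is constant or a kink.

For $L=3$ we have $Z_\omega=\omega^3+\omega\sum t_i^2$. Replacing a non-constant $\bt$ by the constant vector of the same Euclidean norm keeps $Z_\omega$ and increases both $P$ and $\sum t_i$. It therefore lowers the energy, and Theorem~\ref{th:shape} is proved.

\subsection{Expansion around the $1$-periodic state}\label{ssec:expansion}

We now take $L\ge5$. We write $\one:=(1,\dots,1)$, and $\|\cdot\|$ denotes the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix.

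\medskip

\underline{Rescaling.} Since $\tau\mapsto\tau\Phi_\tau(x)$ is nondecreasing, the map $\Theta_L(\tau):=\tau(1+\lambda_L(\tau)/\mu)$ is an increasing bijection of $[0,\infty)$, with $\Theta_L'\ge1$. Given $\theta$, we always set
\[
\tau:=\Theta_L^{-1}(\theta),\qquad W:=1+\lambda_L(\tau)/\mu,\qquad\text{so that}\quad\theta=W\tau.
\]
A constant minimizer $W'\one$ satisfies $\mu(W'-1)=\lambda_L(\theta/W')$. This gives $\Theta_L(\theta/W')=\theta$, hence $W'=W$. So $W\one$ is the only possible $1$-periodic minimizer.

Let $\bu=\one+\bv$. From $\Psi_\theta(W\bu)=W\Psi_\tau(\bu)$ and $\mu W=\mu+\lambda_L(\tau)$, we get
\begin{equation}\label{eq:difference}
\cF_\theta^{(L)}(W\bu)-\cF_\theta^{(L)}(W\one)=\frac W2\left(\mu\|\bv\|^2-\cN_\tau(\bv)\right),
\end{equation}
where
\[
\cN_\tau(\bv):=2\left[\Psi_\tau(\bu)-\Psi_\tau(\one)\right]-\lambda_L(\tau)\left(\|\bu\|^2-L\right).
\]
The function $\cN_\tau$ does not depend on $\mu$. It vanishes at $0$, and so does its gradient.

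\medskip

\underline{Decomposition in frequencies.} From here on $T:=T(\bu)$, $T_0:=T(\one)$ and $V:=T(\bv)$. Matrix indices $k,l\in\Lambda$ refer to the Fourier basis $(L^{-1/2}\re^{\ri kj})_j$, in which $T_0$ is diagonal with entries $e_k$. For $q\in\Lambda$ we set
\[
\hat v(q):=L^{-1/2}\sum_jv_j\re^{-\ri qj},\qquad\eps_q:=2|\cos(q/2)|,\qquad q_*:=\pi-\pi/L.
\]
Then $\eps_{\pm q_*}=\eps$, and $\eps_q\ge2\sin\frac{3\pi}{2L}\ge2\eps$ for all other $q$.

For $\omega>0$, let $G:=(\omega^2+T_0^2)^{-1}$, with eigenvalues $G_k=(\omega^2+2+2\cos2k)^{-1}$. We define
\[
a:=\langle G_k\rangle,\qquad b:=-\langle G_k\cos2k\rangle,\qquad A_q:=\frac{4a\eps_q^2}{\omega^2+\eps_q^2},\qquad A:=A_{q_*}.
\]
Note that $(\omega^2+2)a-2b=1$. Write $\omega=2\sinh\eta$. Then $G_k^{-1}=|\re^\eta+\re^{-\eta+2\ri k}|^2$, so $\det G^{-1}=4\cosh^2(L\eta)$. Differentiating the logarithm of this identity gives $a$, and then $b$:
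\begin{equation}\label{eq:ab}
a=\frac{\tanh(L\eta)}{2\sinh(2\eta)},\qquad b=\frac{\sinh((L-2)\eta)}{2\sinh(2\eta)\cosh(L\eta)}\in(0,a).
\end{equation}

Let $Y:=G^{1/2}(T^2-T_0^2)G^{1/2}$, so that $1+Y>0$, and let $r(y):=y-\ln(1+y)\ge0$. We have
\[
\ln\det(\omega^2+T^2)-\ln\det(\omega^2+T_0^2)=\Tr Y-\Tr r(Y),
\]
and
\[
\Tr Y=2a\sum_i(u_i^2-1)-2b\sum_i(u_iu_{i+1}-1)=(1-\omega^2a)(\|\bu\|^2-L)+b\sum_i(v_i-v_{i+1})^2.
\]
By~\eqref{eq:matsubara}, $\lambda_L(\tau)=4\tau\sum_{\omega\in\Omega_\tau}(1-\omega^2a)$. Summing over $\omega$ therefore gives
\begin{equation}\label{eq:N}
\boxed{\cN_\tau(\bv)=4\tau\sum_{\omega\in\Omega_\tau}\left(4b\|\bv\|^2-\cD_\omega(\bv)\right),\qquad
\cD_\omega(\bv):=b\sum_i(v_i+v_{i+1})^2+\Tr r(Y).}
\end{equation}
We also have $4b-A=\frac{4\omega^2a}{\omega^2+\eps^2}-2(1-\omega^2a)$. Partial fractions and~\eqref{eq:matsubara} then show that the function in~\eqref{eq:J} is
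\begin{equation}\label{eq:Jsum}
\cJ_L(\tau)=4\tau\sum_{\omega\in\Omega_\tau}(4b-A).
\end{equation}

\medskip

\underline{The quadratic part.} We split $Y=Y'+Y''$, where $Y':=G^{1/2}(T_0V+VT_0)G^{1/2}$ and $Y'':=G^{1/2}V^2G^{1/2}$. For $X\subset\Lambda$, let $\Pi_X$ be the orthogonal projection on matrices that keeps the entries $(k,l)$ with $k-l\in X$. Note that $\sum_i(v_i+v_{i+1})^2=\sum_q\eps_q^2|\hat v(q)|^2$.

\begin{lemma}\label{lem:hessian}
For all $q\in\Lambda\setminus\{0\}$, we have $b\eps_q^2|\hat v(q)|^2+\frac12\|\Pi_{\{q\}}Y'\|^2=A_q|\hat v(q)|^2$.
\end{lemma}

\begin{proof}
Set $l:=k-q$ and $x:=2+2\cos(k+l)$. We have $V_{kl}=L^{-1/2}(\re^{\ri l}+\re^{-\ri k})\hat v(q)$, and
\begin{equation}\label{eq:trig}
|V_{kl}|^2=\frac xL|\hat v(q)|^2,\qquad(e_k+e_l)^2=x\eps_q^2,\qquad e_ke_l=x+\eps_q^2-4.
\end{equation}
With $m_j:=\langle G_kG_lx^j\rangle$, this gives $\|\Pi_{\{q\}}Y'\|^2=\eps_q^2m_2|\hat v(q)|^2$. To compute $m_2$, we use
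\[
G_k-G_l=4G_kG_l\sin(k+l)\sin q,\qquad G_k+G_l=G_kG_l\left[(\eps_q^2-2)x+2(\omega^2+4-\eps_q^2)\right].
\]
Multiply the first identity by $\sin(k+l)$ and the second by $x$, and average over $k$. Since $k+l=2k-q=2l+q$, $4\sin^2(k+l)=x(4-x)$ and $\sin q\ne0$, we obtain
\[
2b=4m_1-m_2,\qquad4a-2b(\eps_q^2-2)=(\eps_q^2-2)m_2+2(\omega^2+4-\eps_q^2)m_1.
\]
Hence $m_1=2a/(\omega^2+\eps_q^2)$ and $b+m_2/2=2m_1$, which is the claim.
\end{proof}

By translation invariance, $\cN_\tau(\bv)=\sum_q\nu_q|\hat v(q)|^2+O(\|\bv\|^3)$ near $0$, with $\nu_q=\nu_{-q}$. Lemma~\ref{lem:hessian} gives $\nu_q=4\tau\sum_\omega(4b-A_q)$ for $q\ne0$. The concavity of $h_\tau$ gives $\cN_\tau\le0$ on constant vectors. Therefore
\begin{equation}\label{eq:nu}
\nu_{\pm q_*}=\cJ_L(\tau),\qquad\nu_q<\cJ_L(\tau)\quad\text{for }q\notin\{0,\pm q_*\},\qquad\nu_0\le0.
\end{equation}

\subsection{A sharp lower bound on the remainder}\label{ssec:key}

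In this section and the next, $c$ and $C$ are universal positive constants which may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. They do not depend on the threshold $K$ below, provided it is large enough.

\begin{proposition}\label{prop:key}
There are universal constants $K,c>0$ such that, if $L$ is odd and $L\min(\omega,1)\ge K$, then for all $\bv\in\R^L$,
\[
\cD_\omega(\bv)\ge A\|\bv\|^2\left(1+\min\{1,cL\|\bv\|^2\}\right).
\]
\end{proposition}

By Lemma~\ref{lem:hessian}, the constant $A$ is optimal.

\begin{proof}
Set $\rho:=\min(\omega,1)$ and $N:=L\rho\ge K$. By~\eqref{eq:ab},
\begin{equation}\label{eq:sizes}
a\asymp\frac\rho{\omega^2},\quad b\asymp\frac{\rho^3}{\omega^4},\quad A\asymp\frac\rho{\omega^4L^2},\qquad\text{so}\qquad A\le\frac{Cb}{N^2},\quad\frac AL\le\frac C{N^3},\quad a^2\le\frac{CLb}N.
\end{equation}
We may assume that $\bv\ne0$ and $\cD_\omega(\bv)\le2A\|\bv\|^2$, since otherwise there is nothing to prove. Let $z^2:=\sum_kY_{kk}^2=\|\Pi_{\{0\}}Y\|^2$.

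\medskip

\underline{Step 1: A priori bounds.} We claim that
\begin{equation}\label{eq:step1}
L\|\bv\|^2\le C,\qquad z^2\ge cAL\|\bv\|^4,\qquad\|Y\|^2\le CN^{-3/2}z.
\end{equation}
Let $\sigma:=\|\bv\|^2/L$. For $K$ large we have $\sum(v_i+v_{i+1})^2\le\frac{2A}b\|\bv\|^2\le2\|\bv\|^2$. Hence $d:=\frac1L\sum(v_i-v_{i+1})^2\ge2\sigma$. Since $(T^2)_{kk}=d+\frac{e_k^2}L\sum u_iu_{i+1}$, there is $\beta\in\R$, independent of $k$, such that
\[
Y_{kk}=\frac d{\omega^2}+\beta\xi_k,\qquad\xi_k:=\frac{e_k^2}{\omega^2+e_k^2}.
\]
Put $\xi:=\rho^2/(16\omega^2)$. We have $\xi_k\le\xi$ on the set $\{|e_k|\le\rho/4\}$, and $\xi_k\ge8\xi$ on the set $\{|e_k|\ge\rho\}$. Each set has at least $cN$ elements. If $|\beta|\xi\le d/(2\omega^2)$, then $|Y_{kk}|\ge d/(2\omega^2)$ on the first set. Otherwise $|Y_{kk}|\ge3d/\omega^2$ on the second one. In both cases $|Y_{kk}|\ge\sigma/\omega^2$ for at least $cN$ values of $k$. So $z^2\ge cN\sigma^2/\omega^4$, which is the second bound in~\eqref{eq:step1}.

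The function $r$ is convex, and $r(y)\ge c\min(|y|,y^2)$. Hence
\[
cN\frac\sigma{\omega^2}\min\left(1,\frac\sigma{\omega^2}\right)\le\sum_kr(Y_{kk})\le\Tr r(Y)\le2AL\sigma\le\frac{CN}{(\omega L)^2}\,\frac\sigma{\omega^2}.
\]
As $\omega L\ge K$ is large, this forces $\sigma\le C/L^2$, which is the first bound.

It follows that $\Tr r(Y)\le CA/L\le CN^{-3}$, so the eigenvalues of $Y$ lie in $(-1,1]$. Therefore $\|Y\|^2\le C\Tr r(Y)\le CA\|\bv\|^2\le C\sqrt{A/L}\,z$. This gives the third bound.

\medskip

\underline{Step 2: The cubic term.} Let $\Pi_*:=\Pi_{\{\pm q_*\}}$ and $Y_*:=\Pi_*Y$. For $L\ge5$, no sum $\pm q_*\pm q_*\pm q_*$ vanishes modulo $2\pi$, so $\Tr Y_*^3=0$. Using~\eqref{eq:step1} and $z\le\|Y-Y_*\|$, we get
\[
|\Tr Y^3|=|\Tr(Y^3-Y_*^3)|\le3\|Y\|^2\|Y-Y_*\|\le CN^{-3/2}\|Y-Y_*\|^2.
\]
Since $r(y)\ge y^2/2-y^3/3$ for $y>-1$, we obtain for $K$ large
\begin{equation}\label{eq:step2}
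\Tr r(Y)\ge\frac12\|Y_*\|^2+\frac13\|Y-Y_*\|^2.
\end{equation}

\medskip

\underline{Step 3: The term $Y''$.} Let $S:=\{q\in\Lambda:\eps_q<1\}=\{q\in\Lambda:|q-\pi|<\pi/3\}$ and $\zeta^2:=\sum_{q\notin S}|\hat v(q)|^2$. The sum of two elements of $S$ is never in $S$. So, for $k-l\in S$, \eqref{eq:trig} and the Cauchy--Schwarz inequality give
\[
|(V^2)_{kl}|\le\frac4L\sum_{q+q'=k-l}|\hat v(q)||\hat v(q')|\le\frac8L\|\bv\|\zeta.
\]
Hence $\|\Pi_SY''\|^2\le64a^2\|\bv\|^2\zeta^2\le CN^{-1}L\|\bv\|^2b\zeta^2$. Lemma~\ref{lem:hessian} gives $\|\Pi_*Y'\|^2\le2A\|\bv\|^2$. With~\eqref{eq:step1}, we deduce
\begin{equation}\label{eq:step3}
\|\Pi_SY''\|^2\le CN^{-1}b\zeta^2,\qquad\|\Pi_*Y'\|\,\|\Pi_SY''\|\le CN^{-1/2}z\sqrt b\,\zeta.
\end{equation}

\medskip

\underline{Step 4: Conclusion.} We have $\pm q_*\in S$ and $0\notin S$. With $S':=S\setminus\{\pm q_*\}$, inequality~\eqref{eq:step2} gives
\[
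\cD_\omega(\bv)\ge b\zeta^2+b\sum_{q\in S}\eps_q^2|\hat v(q)|^2+\frac12\|Y_*\|^2+\frac13\|\Pi_{S'}Y\|^2+\frac13z^2.
\]
We insert the bounds
\[
\|Y_*\|^2\ge\|\Pi_*Y'\|^2-2\|\Pi_*Y'\|\,\|\Pi_SY''\|,\qquad\|\Pi_{S'}Y\|^2\ge\tfrac12\|\Pi_{S'}Y'\|^2-\|\Pi_SY''\|^2.
\]
Lemma~\ref{lem:hessian} and~\eqref{eq:step3} then yield
\[
\cD_\omega(\bv)\ge A\sum_{q=\pm q_*}|\hat v(q)|^2+\frac13\sum_{q\in S'}A_q|\hat v(q)|^2+b\zeta^2+\frac13z^2-CN^{-1/2}(z^2+b\zeta^2).
\]
For $K$ large we have $A\le b/2$ and $\omega^2\ge8\eps^2$. Since $\eps_q\ge2\eps$ on $S'$, the latter implies $A_q\ge3A$ on $S'$. Therefore $\cD_\omega(\bv)\ge A\|\bv\|^2+z^2/4$, and we conclude with~\eqref{eq:step1}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}: Existence of a single critical temperature}\label{ssec:main}

We first study the function $\cJ_L$. The numbers $|e_k|$ are $2\sin\frac{j\pi}{2L}$ with $j$ odd and $1\le j\le L$, each counted twice except for $j=L$. Hence
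\begin{equation}\label{eq:log}
4\langle|e_k|^{-1}\rangle=\frac4\pi\ln L+O(1).
\end{equation}

\begin{lemma}\label{lem:J}
Let $L\ge5$ be odd, and let the universal constant $K$ be large enough.
\begin{enumerate}[a)]
\item For all $\tau\ge0$, we have $\cJ_L(\tau)\ge\frac4\pi\ln L-C-2L\tau$.
\item If $L\min(\tau,1)\ge K$, then $\cJ_L'(\tau)<0$.
\item $\cJ_L(\tau)$ is positive for large $\tau$, and tends to $0$ as $\tau\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\ge\eps$, we have
\[
\frac{\Phi_\tau(x)-\Phi_\tau(\eps)}{x^2-\eps^2}\ge\frac{\tanh(x/2\tau)}{x+\eps}\ge\frac1x-\frac{\eps+2\tau}{x^2}.
\]
Letting $\omega\to0$ in~\eqref{eq:ab} gives $\langle e_k^{-2}\rangle=L/4$. Since $\lambda_L\le2$ and $L\eps\le\pi$, a) follows from~\eqref{eq:log}.

By~\eqref{eq:ab} and~\eqref{eq:Jsum}, we have $\cJ_L(\tau)=\frac8\pi\sum_{j\ge1\text{ odd}}\frac1j\phi_L(j\pi\tau)$, where
\begin{equation}\label{eq:phi}
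\phi_L(\omega):=\frac\omega2(4b-A)=\frac1{\cosh\eta}\left[\re^{-2\eta}-(1-\tanh L\eta)\cosh2\eta-\frac{\eps^2\tanh L\eta}{\omega^2+\eps^2}\right].
\end{equation}
As $\omega\to\infty$, we have $\phi_L(\omega)\sim2(1-\eps^2)\omega^{-3}$. Since $\eps<1$ for $L\ge5$, this proves c).

The function $\phi_\infty:=\re^{-2\eta}/\cosh\eta$ satisfies
\[
-\phi_\infty'(\omega)=\frac{(2+\tanh\eta)\re^{-2\eta}}{2\cosh^2\eta}\asymp(1+\omega)^{-4}.
\]
Let $L\min(\omega,1)\ge K$. The second term of~\eqref{eq:phi} has derivative $O(L\re^{-2L\eta})$. The third one is $O(L^{-2}\omega^{-2}(1+\omega)^{-1})$, and its logarithmic derivative is $O(1/\omega)$. So $|\phi_L'-\phi_\infty'|\le CL^{-2}\omega^{-3}(1+\omega)^{-1}$. For $L\min(\tau,1)\ge K$, this gives
\[
\cJ_L'(\tau)=8\sum_{\omega\in\Omega_\tau}\phi_L'(\omega)\le-\frac c{\tau(1+\tau)^3}+\frac C{L^2\tau^3(1+\tau)},
\]
which is negative for $K$ large.
\end{proof}

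We now prove Theorem~\ref{th:main}. Fix $K\ge5$ for which Proposition~\ref{prop:key} and Lemma~\ref{lem:J} hold. Choose $C_0\ge K$ with $\frac4\pi\ln C_0>C+2K$, where $C$ is the constant in a), and let $L\ge C_0\re^{\pi\mu/4}$. Then $\cJ_L>\mu$ on $[0,K/L]$, and $\cJ_L$ decreases strictly to $0$ on $[K/L,\infty)$. So $\cJ_L=\mu$ has a unique solution $\tau_L$, and $\tau_L>K/L$. By definition, $\theta_c^{(L)}=\Theta_L(\tau_L)$.

If $\theta<\theta_c^{(L)}$, then $\cJ_L(\tau)>\mu$. By~\eqref{eq:difference} and~\eqref{eq:nu}, $W\one$ is not a minimizer. So no minimizer is $1$-periodic, and all are kinks by Theorem~\ref{th:shape}. Each has $L$ distinct rotations.

For $\tau\ge K/L$, Proposition~\ref{prop:key} applies to every $\omega\in\Omega_\tau$. With~\eqref{eq:N} and~\eqref{eq:Jsum}, it gives
\begin{equation}\label{eq:global}
\mu\|\bv\|^2-\cN_\tau(\bv)\ge\left(\mu-\cJ_L(\tau)\right)\|\bv\|^2+\Big(4\tau\sum_{\omega\in\Omega_\tau}A\Big)\min\left\{\|\bv\|^2,cL\|\bv\|^4\right\}.
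\end{equation}
If $\theta\ge\theta_c^{(L)}$, the right-hand side is positive for all $\bv\ne0$. By~\eqref{eq:difference}, $W\one$ is then the unique minimizer.

\subsection{Proof of Theorem~\ref{th:reentrant}: The re-entrant transition}\label{ssec:reentrant}

Fix an odd $L\ge5$, and define
\[
M(\tau):=\sup\left\{\frac{\cN_\tau(\bv)}{\|\bv\|^2},\quad\bv\ne0,\ \one+\bv\in\R_+^L\right\},\qquad
\mu_c(L):=\max\{M(0),0\},\qquad\mu_*(L):=\sup_{\tau\ge0}M(\tau).
\]
By~\eqref{eq:difference} and Theorem~\ref{th:shape}, $W\one$ is the unique minimizer if $\mu>M(\tau)$, and all minimizers are kinks if $\mu<M(\tau)$. The function $M$ is lower semicontinuous. From~\eqref{eq:nu}, and from~\eqref{eq:N} with $\cD_\omega\ge0$ and $b\le a$, we get
\begin{equation}\label{eq:Mbounds}
\cJ_L(\tau)\le M(\tau)\le4\left\langle\frac{\Phi_\tau(e_k)}{e_k^2}\right\rangle\le\min\left\{4\langle|e_k|^{-1}\rangle,\frac2\tau\right\}.
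\end{equation}
With~\eqref{eq:log} and Lemma~\ref{lem:J}~a), this shows that $\mu_c(L)$ and $\mu_*(L)$ are both $\frac4\pi\ln L+O(1)$.

Re-entrance comes from the fact that a distortion of an odd chain moves an eigenvalue \emph{towards} zero, which raises the entropy at low temperature.

\begin{lemma}\label{lem:gap}
If $\bu\in(0,\infty)^L$ is not constant and $\|\bu\|^2=L$, then $T(\bu)$ has an eigenvalue of modulus less than $\eps$.
\end{lemma}

\begin{proof}
We have $P=\prod u_i<1$. The polynomial $\Delta(x):=2+\det(x-T)/P$ is the discriminant of the periodic Jacobi operator with off-diagonal entries $u_i$. The set $\{|\Delta|\le2\}$ is a union of $L$ intervals, called bands, which can only meet where $|\Delta|=2$. We use the inequality of Deift and Simon~\cite{DS}, in the form of~\cite[Theorem 1.2]{SS}: the $j$-th band has length at most
\[
2P^{1/L}\left[\cos\frac{(j-1)\pi}L-\cos\frac{j\pi}L\right].
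\]
This is at most $2\eps P^{1/L}<2\eps$. Let $\eps'$ be the smallest modulus of an eigenvalue of $T$. By~\eqref{eq:charpoly}, $\Delta$ is odd. It does not take the value $2$ on $(-\eps',\eps')$, so $|\Delta|<2$ there. This interval thus lies in one band, and $\eps'<\eps$.
\end{proof}

\begin{lemma}\label{lem:M}
The function $M$ is continuous at $0$. If $M(0)>0$, then $M(\tau)>M(0)$ for all small $\tau>0$.
\end{lemma}

\begin{proof}
We start from the identity
\begin{equation}\label{eq:entropy}
\Psi_\tau(\bu)-\Psi_0(\bu)=2\tau\Tr\ln\big(1+\re^{-|T|/\tau}\big).
\end{equation}
As $\tau\to0$, this tends to $0$ uniformly in $\bu$. It also tends to $0$ in $C^2$ on the ball $\|\bv\|\le\eps/4$, where $|T|\ge\eps/2$. Moreover $\lambda_L(\tau)\to\lambda_L(0)$. So $(\cN_\tau(\bv)-\cN_0(\bv))/\|\bv\|^2\to0$ uniformly in $\bv\neq0$, by Taylor's formula inside the ball and directly outside it. This proves the continuity. Assume now that $M(0)>0$.

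\medskip

\underline{Case $M(0)=\cJ_L(0)$.} As $\tau\to0$, we have $\Phi_\tau(e_k)=|e_k|+O(\re^{-\eps/\tau})$, while $\Phi_\tau'(\eps)=1+\frac{2\eps}\tau\re^{-\eps/\tau}+O(\re^{-\eps/\tau})$. Hence, for small $\tau>0$,
\[
M(\tau)\ge\cJ_L(\tau)=\cJ_L(0)+\frac8{L\tau}\re^{-\eps/\tau}+O(\re^{-\eps/\tau})>M(0).
\]

\underline{Case $M(0)>\cJ_L(0)$.} By~\eqref{eq:nu}, the upper limit of $\cN_0(\bv)/\|\bv\|^2$ at $0$ is less than $M(0)$. Its limit at infinity is $-\lambda_L(0)<0$. So the supremum $M(0)$ is attained at some $\bv\ne0$. For $\mu=M(0)$, both $W\one$ and $W\bu$ then minimize $\cF_0^{(L)}$. In particular all $u_i$ are positive, by~\eqref{eq:apriori}.

For a minimizer $\bt$ at null temperature, the function $s\mapsto\cF_0^{(L)}(s\bt)$ is a quadratic polynomial on $\R_+$ with its minimum at $s=1$. This gives $\cF_0^{(L)}(\bt)=\frac\mu2(L-\|\bt\|^2)$. Hence $\|\bu\|^2=L$, and $\bu$ is not constant. By Lemma~\ref{lem:gap}, $T(\bu)$ has an eigenvalue of modulus $\eps'<\eps$. By~\eqref{eq:entropy}, for small $\tau>0$,
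\[
\cN_\tau(\bv)-\cN_0(\bv)\ge4\tau\left[\ln\big(1+\re^{-\eps'/\tau}\big)-L\re^{-\eps/\tau}\right]>0.\qedhere
\]
\end{proof}

If $M(0)>0$, Lemma~\ref{lem:M} gives $\mu_*(L)>\mu_c(L)$, as well as i). If $M(0)\le0$, then i) is empty, and $\mu_*(L)>0=\mu_c(L)$ by Lemma~\ref{lem:J}~c). In case ii), we have $M(\tau)<\mu$ for small $\tau$ by Lemma~\ref{lem:M}, and for large $\tau$ by~\eqref{eq:Mbounds}, while the open set $\{M>\mu\}$ is not empty. In case iii), $M<\mu$ everywhere. Since $\Theta_L$ is an increasing bijection, these statements carry over from $\tau$ to $\theta$. The last assertion of the theorem is proved in Appendix~\ref{app}.

\section{Proofs in the thermodynamic limit and near the transition}

In this section, constants may depend on $\mu$ and on the other parameters that are held fixed.

\subsection{Proof of Theorem~\ref{th:thermo}: The thermodynamic limit}\label{ssec:thermo}

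We prove the three statements in turn.

\medskip

\underline{The critical temperature.} The averages in~\eqref{eq:J} are Riemann sums, so $\lambda_L\to\lambda_\infty$ and $\cJ_L\to\cJ_\infty$ on $(0,\infty)$. By~\eqref{eq:ab} and~\eqref{eq:phi}, locally uniformly in $\tau>0$, the difference $\lambda_L-\lambda_\infty$ is exponentially small, and
\[
\cJ_L(\tau)=\cJ_\infty(\tau)-\frac{\cK(\tau)}{L^2}+O(L^{-4}),\qquad\cK(\tau):=16\pi^2\tau\sum_{\omega\in\Omega_\tau}\frac1{\omega^3\sqrt{\omega^2+4}}.
\]
Moreover $\cJ_\infty'(\tau)=8\sum_\omega\phi_\infty'(\omega)<0$. The unique solution of $\cJ_L=\mu$ therefore satisfies $\tau_L=\tau_c-\cK(\tau_c)|\cJ_\infty'(\tau_c)|^{-1}L^{-2}+O(L^{-4})$. Setting $\Theta_\infty(\tau):=\tau(1+\lambda_\infty(\tau)/\mu)$, we obtain the expansion of $\theta_c^{(L)}$, with
\[
\boxed{\kappa=\frac{\Theta_\infty'(\tau_c)\,\cK(\tau_c)}{|\cJ_\infty'(\tau_c)|}>0.}
\]

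\underline{The free energy.} The bound~\eqref{eq:apriori} relies on the Lipschitz property of $\Psi_\theta$ for its upper half, so minimizers satisfy $0\le t_i\le1+2/\mu$ for both parities of $L$. For even $L$, the description recalled in the introduction and the $O(1/L)$ error of Riemann sums give $F_\theta^{(L)}=Lf_\theta+O(1)$. Inserting or deleting one bond changes $T$, padded with a zero row and column, by a matrix of bounded trace norm. So $F_\theta^{(L+1)}-F_\theta^{(L)}=O(1)$, and the estimate extends to odd $L$.

\medskip

\underline{The profile of the kink.} Let $0<\theta<\theta_c$, let $\bt$ be a minimizer, and let $T=T(\bt)$. Let $H$ be the matrix which is diagonal in the Fourier basis, with entries $H_k:=4W_*^2\cos^2k+4\delta_*^2\sin^2k$. By~\eqref{eq:matsubara}, $h_\theta''\le-c<0$ on bounded intervals. Klein's inequality thus gives
\begin{equation}\label{eq:klein}
\Tr h_\theta(T^2)\le\Tr h_\theta(H)+\Tr\left[h_\theta'(H)(T^2-H)\right]-c\|T^2-H\|^2.
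\end{equation}
Set $p_i:=t_i+t_{i+1}$ and $d_i:=t_i-t_{i+1}$. Since $(T^2)_{kk}=\frac1L\sum_i(p_i^2\cos^2k+d_i^2\sin^2k)$, the middle term equals
\[
\langle h_\theta'(H_k)\cos^2k\rangle\sum_i(p_i^2-4W_*^2)+\langle h_\theta'(H_k)\sin^2k\rangle\sum_i(d_i^2-4\delta_*^2).
\]
We have $W_*\ge1$ and $\delta_*>0$, so $\nabla g_\theta(W_*,\delta_*)=0$. The two averages are therefore $\frac\mu8(1-W_*^{-1})+O(1/L)$ and $\frac\mu8+O(1/L)$. The distortion energy equals $\frac\mu8\sum[(p_i-2)^2+d_i^2]$. Completing the square, we deduce from~\eqref{eq:klein} that
\[
F_\theta^{(L)}\ge Lf_\theta+\frac\mu{8W_*}\sum_i(p_i-2W_*)^2+c\|T^2-H\|^2-C.
\]
In the site basis, $(T^2-H)_{i,i+2}=\frac14[(p_i^2-4W_*^2)-(d_i^2-4\delta_*^2)]$. Since $F_\theta^{(L)}\le Lf_\theta+C$ and $\delta_*>0$, it follows that
\[
\sum_i\left[(p_i-2W_*)^2+(|d_i|-2\delta_*)^2\right]\le C.
\]
Number the positions in~\eqref{eq:kink} from $0$. For $1\le i\le L$, the entry $t_i$ is in position $i-1$ if $i$ is even, and in position $L-i$ if $i$ is odd. So $d_i=(-1)^i\sgn(\frac L2-i)|d_i|$. We conclude with $t_i=(p_i+d_i)/2$.

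\subsection{Proof of Theorem~\ref{th:bifurcation}: Bifurcation of the kink}\label{ssec:bifurcation}

By~\eqref{eq:difference}, we have to minimize $E_\tau(\bv):=\mu\|\bv\|^2-\cN_\tau(\bv)$, which is smooth in $(\tau,\bv)$. By~\eqref{eq:global}, its minimizers tend to $0$ as $\tau\to\tau_L$. By~\eqref{eq:nu}, the Hessian of $E_{\tau_L}$ at $0$ vanishes on the modes $\pm q_*$ and is positive definite on the other ones.

Let $\alpha:=\hat v(q_*)\in\mathbb C$. Near $(\tau_L,0)$, the implicit function theorem solves the Euler--Lagrange equations for the other modes, uniquely, as smooth functions of $(\tau,\alpha)$. These functions are $O(|\alpha|^2)$, because the Hessian at $0$ is diagonal for every $\tau$. The resulting reduced energy is invariant under $\alpha\mapsto\re^{\ri q_*}\alpha$, a rotation of order $L\ge5$. Its Taylor expansion is therefore
\[
\left(\mu-\cJ_L(\tau)\right)|\alpha|^2+c_4(\tau)|\alpha|^4+O(|\alpha|^5),
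\]
and~\eqref{eq:global} shows that $c_4(\tau_L)>0$. For $\tau<\tau_L$ close to $\tau_L$, a minimizer corresponds to a small critical point $\alpha\ne0$ of the reduced energy. The radial derivative vanishes there, which gives
\[
|\alpha|=\sqrt{\frac{|\cJ_L'(\tau_L)|}{2c_4(\tau_L)}}\,\sqrt{\tau_L-\tau}+O(\tau_L-\tau).
\]
We have $t_i=W(1+v_i)$, with $v_i=2L^{-1/2}|\alpha|(-1)^i\cos(\frac{\pi i}L-\arg\alpha)+O(|\alpha|^2)$. The theorem follows, since $\cJ_L'(\tau_L)<0$, $W$ is smooth in $\tau$, and $\Theta_L'\ge1$.

\appendix
\section{Width of the re-entrant region}\label{app}

We prove here that $\mu_*(L)-\mu_c(L)>\frac1{20}$ for large $L$. Since $0.37-\frac1\pi>\frac1{20}$, this follows from the next statement.

\begin{proposition}
As $L\to\infty$ along odd integers,
\[
\liminf\left(\mu_*(L)-\cJ_L(0)\right)>0.37\qquad\text{and}\qquad\limsup\left(\mu_c(L)-\cJ_L(0)\right)\le\frac1\pi.
\]
\end{proposition}

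\begin{proof}
\underline{Lower bound on $\mu_*$.} We use $\mu_*(L)\ge\cJ_L(\eps/2)$. We have $L\eps\to\pi$. For each odd $j\le L$, the ratio $\frac2\eps\sin\frac{j\pi}{2L}$ is at least $2j/\pi$, and it tends to $j$. Let $\psi(y):=y(\tanh y-1)$. Dominated convergence in~\eqref{eq:J} gives
\[
\cJ_L(\eps/2)-\cJ_L(0)\to\frac8\pi\Bigg[\frac{\psi'(1)}2+\sum_{j\ge3\text{ odd}}\frac{\psi(j)-\psi(1)}{j^2-1}\Bigg].
\]
Since $\sum_{j\ge3\text{ odd}}(j^2-1)^{-1}=\frac14$, the bracket equals
\[
\frac1{2\cosh^21}-\frac{1-\tanh1}4-\sum_{j\ge3\text{ odd}}\frac{j(1-\tanh j)}{j^2-1}>0.209-0.060-0.002=0.147,
\]
and $\frac8\pi\times0.147>0.37$.

\medskip

\underline{A quadratic bound on $\cN_0$.} Let $\pm k_0$ be the two momenta with $|e_k|=\eps$. Set $H_0:=T_0+e_{k_0}$ and $s_k:=|e_k+e_{k_0}|$. For $k\ne\pm k_0$ we have $|e_k|\ge(3-\eps^2)\eps$. Hence $\sgn H_0=\sgn T_0$, $s_{\pm k_0}=2\eps$, and $s_k\ge\max\{(2-\eps^2)\eps,|e_k|/2\}$ for all $k$.

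By continuity, it suffices to consider $\bu\in(0,\infty)^L$. Let $Q:=\sgn T-\sgn T_0$. As $\det T\ne0$ on this connected set, $\Tr Q=0$. We use the identity $2\Tr(H_0Q)=-\Tr(|H_0|Q^2)$, familiar from Hartree--Fock theory~\cite{BBHS}, which follows by expanding $Q^2$. With $\lambda:=\lambda_L(0)$, it gives
\[
\cN_0(\bv)+\lambda\|\bv\|^2=2\Tr(VQ)-\sum_{k,l}c_{kl}|Q_{kl}|^2,\qquad c_{kl}:=\frac{s_k+s_l}2.
\]
The block of $Q$ on the modes $\pm k_0$ is semidefinite, so $2|Q_{k_0,-k_0}|^2\le Q_{k_0,k_0}^2+Q_{-k_0,-k_0}^2$. We thus keep an upper bound if, in this block, we replace the diagonal weights $c_{kl}=2\eps$ by $2\eps^2$ and the off-diagonal ones by $(4-2\eps)\eps$. We do so. Completing squares and using~\eqref{eq:trig}, we get
\[
M(0)+\lambda\le\max_{q\in\Lambda}\chi_q,\qquad\chi_q:=\frac1L\sum_{|m|\le n}\frac{4\cos^2p_m}{c_{kl}},
\]
where $p_m:=\pi m/L$, and $k,l\in\Lambda$ are determined by $k-l=q$ and $k+l=2p_m$.

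\medskip

\underline{Estimate of $\chi_q$.} The two modified diagonal terms contribute $1/L$ to $\chi_0$. All other terms satisfy
\begin{equation}\label{eq:ckl}
c_{kl}\ge\frac{|e_k-e_l|}2=|\sin p_m|\sqrt{4-\eps_q^2},\qquad c_{kl}\ge\frac{|e_k+e_l|}4=\frac{\eps_q\cos p_m}2.
\end{equation}
If $\eps_q\ge1$, the second bound gives $\chi_q\le9$. If $L^{-1/2}\le\eps_q<1$, we use the second bound for $|m|\le\sqrt L$ and the first one otherwise. This gives $\chi_q\le\frac4{\pi\sqrt3}\ln L+O(1)$. In both cases $\chi_q\le\cJ_L(0)$ for large $L$.

Let now $\eps_q<L^{-1/2}$. By~\eqref{eq:ckl}, the terms with $|m|\ge2$ contribute at most $\Sigma_L+o(1)$, where
\[
\Sigma_L:=\frac1L\sum_{2\le|m|\le n}\frac{2\cos^2p_m}{|\sin p_m|}.
\]
Each of the three remaining terms is at most $\frac2\pi+o(1)$, because $c_{kl}\ge(2-\eps^2)\eps$. We claim that one of them has $c_{kl}\ge(4-o(1))\eps$, and so is at most $\frac1\pi+o(1)$. If $q=\pm q_*$, this holds for $m=0$, where $k=-l=\pm k_0$. Otherwise it holds for $m=1$. Indeed, \eqref{eq:trig} then gives $e_ke_l=\eps_q^2-4\sin^2\frac\pi L>0$, so that $|s_k-s_l|=|e_k-e_l|=(4-o(1))\eps$. Altogether, $\chi_q\le\Sigma_L+\frac5\pi+o(1)$, uniformly in such $q$.

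It remains to compare $\Sigma_L$ with $\cJ_L(0)$. Let $y:=\frac\pi{2L}$. The $|e_k|$ are the numbers $2\sin((2m-1)y)$ with $1\le m\le L$, and
\[
\frac4{2\sin((2m-1)y)+\eps}=\frac{\cot(my)+\tan((m-1)y)}{\cos y},\qquad L\lambda=\frac2{\sin y}=\frac2{\cos y}\sum_{m=1}^{L-1}\sin p_m.
\]
Summing over $m$ gives
\[
\cJ_L(0)+\lambda=\left\langle\frac4{|e_k|+\eps}\right\rangle-\lambda=\frac1{L\cos y}\sum_{m=1}^{L-1}\frac{2\cos^2p_m}{\sin p_m}=\Sigma_L+\frac4\pi+o(1).
\]
Hence $M(0)\le\cJ_L(0)+\frac1\pi+o(1)$. Since $\mu_c(L)=M(0)$ for large $L$, the proof is complete.
\end{proof}

\end{document}
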